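\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The dimension formula for holomorphic IFSs]{A short proof of the
dimension formula for exponentially separated holomorphic IFSs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Rapaport proved that the self-conformal measures of an exponentially
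separated holomorphic IFS have the expected dimension, provided that the IFS
fixes no point, preserves no real-analytic curve, and is not conjugate to a
system of homotheties. We give a short proof of their theorem, which uses no
inverse theorem for entropy and no estimates on projections. The chain rule for
mutual information shows that a drop in dimension makes the measure almost
invariant under small displacements along a holomorphic vector field. The fields
with this property are closed under addition and under pullback by the IFS, and
this forces the dimension to be $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix a bounded domain $\Omega\subset\CC$ and a finite set $\Lambda$. By a
holomorphic iterated function system (IFS) on $\Omega$ we mean a family of maps
$\Phi=\{\varphi_i\}_{i\in\Lambda}$ such that
\begin{enumerate}[label=(\roman*)]
\item the $\varphi_i$ are holomorphic and injective on a domain containing
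$\overline\Omega$;
\item $\varphi_i(\overline\Omega)\subset\Omega$, and $0<|\varphi_i'|<1$ on
$\overline\Omega$, for every $i\in\Lambda$.
\end{enumerate}
Let $p=(p_i)_{i\in\Lambda}$ be a probability vector with positive entries.
Hutchinson's construction \cite{Hut} provides a unique nonempty compact set
$K\subset\Omega$ with $K=\bigcup_i\varphi_i(K)$, and a unique Borel probability
measure $\mu$ on $K$ with $\mu=\sum_i p_i\cdot\varphi_i\mu$. Here $F\mu$ stands
for the image of $\mu$ under a map $F$. One calls $\mu$ the self-conformal
measure of $\Phi$ and $p$.

D.-J.~Feng and Hu \cite[Theorem 2.8]{FH} showed that $\mu$ is exact dimensional:
the ratio $\log\mu(B(z,r))/\log r$ converges, as $r\to0$, to the same number
$\dim\mu$ for $\mu$-a.e.\ $z$. In terms of the entropy and the Lyapunov exponent,
\[
H(p):=-\sum_{i\in\Lambda}p_i\log p_i,\qquad
\chi:=-\sum_{i\in\Lambda}p_i\int\log|\varphi_i'|\,d\mu,
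\]
the expected value of this number is $\min\{2,H(p)/\chi\}$. The difficulty in
confirming this lies in the overlaps between the sets $\varphi_i(K)$. The
following condition permits heavy overlaps. For a word $u=i_1\dots i_N$, put
$\varphi_u:=\varphi_{i_1}\circ\dots\circ\varphi_{i_N}$, and write
$\|f\|_E:=\sup_E|f|$.

\begin{defn}\label{def:sep}
The IFS $\Phi$ is exponentially separated if there are $0<c<1$ and an infinite
set $\mathcal N$ of positive integers such that
$\|\varphi_u-\varphi_v\|_\Omega\ge c^N$ whenever $N\in\mathcal N$ and
$u,v\in\Lambda^N$ are distinct.
\end{defn}

Using his inverse theorems for entropy, Hochman computed the dimension of
exponentially separated self-similar measures on $\RR$ \cite{Ho1} and, under
irreducibility assumptions, on $\RR^d$ \cite{Ho2}. His method was carried over to
real M\"obius maps by Hochman and Solomyak \cite{HS}, to complex M\"obius maps by
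Rapaport and Ren \cite{RR}, and to real-analytic maps of an interval by Rapaport
\cite{Ra}. Building on the last two works, Z.~Feng and Rapaport \cite{FR} treated
holomorphic IFSs. The aim of this paper is to give a much shorter proof of their
theorem.

For similarities of $\RR$, the separation assumption has since been removed by
OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. The latter paper also
announces supplementary documents which treat planar similarities and give a
short proof of the main result of \cite{Ho1}. These results do not cover
nonlinear maps, and we do not use them.

\subsection{Setup and the main result}

Two more notions enter the statement.

\begin{defn}
A nonempty set $\Gamma\subset\CC$, not necessarily connected, is a regular
real-analytic curve if it is an embedded real-analytic submanifold of dimension
$1$. A set $E\subset\Omega$ is $\Phi$-invariant if $\varphi_i(E)\subset E$ for
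all $i\in\Lambda$.
\end{defn}

\begin{defn}
The IFS $\Phi$ is holomorphically conjugate to a homothetic IFS if there are a
holomorphic injection $\psi:\Omega\to\CC$ and numbers
$\lambda_i\in\RR\setminus\{0\}$, $a_i\in\CC$ such that
$\psi\circ\varphi_i=\lambda_i\psi+a_i$ for all $i\in\Lambda$.
\end{defn}

\begin{thm}[Feng--Rapaport \cite{FR}]\label{thm:main}
Let $\Phi$ be a holomorphic IFS on a bounded domain $\Omega\subset\CC$, with the
following properties:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} no point is fixed by all the maps of $\Phi$;
\item\label{M2} no regular real-analytic curve in $\Omega$ is both
$\Phi$-invariant and closed in $\Omega$;
\item\label{M3} there is no holomorphic conjugacy of $\Phi$ to a homothetic IFS;
\item\label{M4} exponential separation holds.
\end{enumerate}
Then, for each positive probability vector $p$, the self-conformal measure $\mu$
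of $\Phi$ and $p$ satisfies
\[
\dim\mu=\min\{2,H(p)/\chi\}.
\]
\end{thm}

From dimension theory we use only the exact dimensionality of $\mu$, which is
needed to state the theorem, and its standard consequence \eqref{eq:young}. The
other tools are the ergodic theorem, basic properties of Shannon entropy, and
classical theorems on functions of one complex variable.

\subsection{An overview of the proof}

The proof in \cite{FR} rests on an entropy increase theorem for convolutions of
$\mu$ with measures on spaces of polynomials, which is derived from the inverse
theorem of \cite{Ho2}. To apply the inverse theorem, it is shown there that $\mu$
vanishes on analytic curves, that $\mu$ has uniform entropy dimension, that a
cocycle of directions is not a coboundary, and that all projections of most
components of $\mu$ have large entropy. We need none of these steps.

Suppose that $\dim\mu<\min\{2,H(p)/\chi\}$. Let $X$ be a random point with law
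$\mu$, and let $U$ consist of the first $N$ letters of its address. We reveal the
map $\varphi_U$ with increasing precision, from scale $2^{-\chi N}$ down to scale
$c^N$, at which point $U$ is known. This takes $O(N)$ steps and reveals an amount
of entropy proportional to $N$, but only $o(N)$ bits of information about $X$.
Hence at some scale $t$ the map is still uncertain, while learning more about it
hardly changes the conditional law of $X$. This produces maps $\varphi_u$ and
$\varphi_v$, at distance about $t$ from each other, for which $\varphi_u\mu$ and
$\varphi_v\mu$ are nearly indistinguishable at scale $t$.

Passing to a limit, we get a holomorphic function $V$ and scales $s_k\to0$ such
that $\mu$ is almost invariant, at scale $s_k$, under $z\mapsto z+s_kV(z)$. The
three circles theorem ensures that $V\not\equiv0$. Now almost invariance is
inherited by measures absolutely continuous with respect to $\mu$, in particular
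by $\varphi_i\mu$. It therefore holds for all pullbacks of the vector field $V$,
along the same sequence of scales. By \ref{M1}--\ref{M3}, two of these pullbacks
are everywhere linearly independent over $\RR$. So near each point $\mu$ is
almost invariant under a small lattice, which is impossible when $\dim\mu<2$.

Several ideas come from earlier work. The plan of exploiting the entropy left
between the scales $2^{-\chi N}$ and $c^N$ is Hochman's \cite{Ho1}. Fixing a
suffix of length proportional to $N$ in order to reach a finite-dimensional
problem is due to Rapaport \cite{Ra}; we replace his Taylor approximation by the
three circles theorem. That small entropy gain implies almost invariance is a
principle familiar from \cite{KV} and \cite{LMP}. Lemma \ref{lem:window} is a
variant of the superadditivity argument of Peres and Solomyak \cite{PS}. For
self-similar measures on $\RR$, an argument of this kind is used to exclude
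almost invariance under translations in \cite[Section 2]{OAI}, where the result
is traced to \cite[Lemma 13]{BV}. We have not seen the short proof on the line
announced in \cite{KK}, and it may overlap with Section \ref{sec:main}. The
argument with pullbacks of vector fields is, to our knowledge, new.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} collects notation and standard estimates. Section
\ref{sec:fields} concerns pullbacks of vector fields, and is where
\ref{M1}--\ref{M3} enter. In Section \ref{sec:noninv} we rule out almost
invariance. Section \ref{sec:finite} contains the three circles argument, and
Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and the setup}

From now on $\Phi$, $p$ and $\mu$ are as in Theorem \ref{thm:main}, $c$ and
$\mathcal N$ are as in Definition \ref{def:sep}, and $\alpha:=\dim\mu\le2$.
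Logarithms are to base $2$. We write $D_r(z)$ for the open disc of radius $r$
about $z$. After a translation we may assume that $0\in K$. We fix $R>0$ such
that $D_{2R}(z)\subset\Omega$ for all $z\in K$.

Let $\Lambda^*$ be the set of finite words, including the empty one. For
$u\in\Lambda^*$ put
\[
r_u:=|\varphi_u'(0)|\quad\text{and}\quad\ell_u:=\lfloor-\log r_u\rfloor\ge0.
\]
Then $r_u\le\theta^{|u|}$, where $\theta:=\max_i\|\varphi_i'\|_\Omega<1$ and
$|u|$ is the length of $u$. Implicit constants never depend on words or on
scales.

\subsection{Bounded distortion}

\begin{lem}\label{lem:dist}
There is $C>1$ such that, for all $u\in\Lambda^*$ and $z,w\in\Omega$,
\[
C^{-1}r_u|z-w|\le|\varphi_u(z)-\varphi_u(w)|\le Cr_u|z-w|.
\]
In particular, $C^{-1}r_u\le|\varphi_u'|\le Cr_u$ on $\Omega$.
\end{lem}

\begin{proof}
For small $\eta>0$, the open $\eta$-neighbourhood $\Omega_0$ of $\Omega$ is a
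domain which every $\varphi_i$ maps holomorphically and injectively into
$\Omega$. So all the $\varphi_u$ are univalent on $\Omega_0$. By the theorems of
Koebe and Hurwitz, the univalent functions $f$ on $\Omega_0$ with $f(0)=0$ and
$f'(0)=1$ form a compact family for locally uniform convergence. The quotient
$(f(z)-f(w))/(z-w)$, read as $f'(z)$ when $z=w$, is continuous in $(f,z,w)$ and
never zero. Its modulus is therefore bounded away from $0$ and $\infty$ for $f$
in this family and $z,w\in\overline\Omega$. Apply this to
$f=(\varphi_u-\varphi_u(0))/\varphi_u'(0)$.
\end{proof}

We record three consequences. First, $\ell_{ui}=\ell_u+O(1)$ for $i\in\Lambda$,
by the chain rule. Second, Cauchy's estimate applied to $\varphi_u'$ gives
\begin{equation}\label{eq:taylor}
\varphi_u(z+\zeta)=\varphi_u(z)+\varphi_u'(z)\zeta+O(r_u|\zeta|^2)
\quad\text{for }z\in K,\ |\zeta|\le R.
\end{equation}
Third, each point of $K$ lies in $\varphi_u(K)$ for arbitrarily long words $u$,
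and so
\begin{equation}\label{eq:zoom}
\text{every open set meeting $K$ contains $\varphi_u(\Omega)$ for some }
u\in\Lambda^*.
\end{equation}

\subsection{Symbolic preliminaries}

Let $\omega_1,\omega_2,\dots$ be independent letters with law $p$, and put
$\omega|_N:=\omega_1\dots\omega_N$. The random point
$X:=\lim_N\varphi_{\omega|_N}(0)$ has law $\mu$, and its law given that $\omega$
begins with $u$ is $\varphi_u\mu$.

Let $X_k$ be the point obtained in the same way from
$\omega_{k+1},\omega_{k+2},\dots$. By the chain rule and Lemma \ref{lem:dist},
$\ell_{\omega|_N}=-\sum_{k=1}^N\log|\varphi_{\omega_k}'(X_k)|+O(1)$. The $L^1$
ergodic theorem thus yields
\begin{equation}\label{eq:lln}
\EE\,|\ell_{\omega|_N}-\chi N|=o(N).
\end{equation}

\subsection{Entropy}

For a random variable $Z$ with finitely many values, $H(Z)$ is its Shannon
entropy and $I(Z;X)=H(Z)-H(Z\mid X)$ is its mutual information with $X$; see
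\cite{Gr} for the basic properties. Suppose that $Z$ is a function of another
such variable $Z'$, and let $\mu_Z$ and $\mu_{Z'}$ be the conditional laws of $X$
given $Z$ and given $Z'$. Then $I(Z';X)-I(Z;X)$ is the expected relative entropy
of $\mu_{Z'}$ with respect to $\mu_Z$. Hence, by Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\EE\,\|\mu_{Z'}-\mu_Z\|_{\TV}^2\le I(Z';X)-I(Z;X),
\end{equation}
where $\|\nu-\nu'\|_{\TV}:=\sup_E|\nu(E)-\nu'(E)|$.

For $x\in\RR^d$ and $j\in\ZZ$, let $[x]_j$ be the half-open dyadic cube of side
$2^{-j}$ containing $x$. We identify $\CC$ with $\RR^2$ and set $h_j:=H([X]_j)$,
so that $0\le h_{j+1}-h_j\le2$. The entropy dimension of a compactly supported
exact dimensional measure exists and equals its dimension \cite{Yo}, that is,
\begin{equation}\label{eq:young}
h_j/j\to\alpha\quad\text{as }j\to\infty.
\end{equation}
By Lemma \ref{lem:dist}, each of $[\varphi_u(X)]_j$ and $[X]_{j-\ell_u}$
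determines the other up to $O(1)$ choices. Therefore
\begin{equation}\label{eq:scale}
H([\varphi_u(X)]_j)=h_{j-\ell_u}+O(1)\quad\text{for }u\in\Lambda^*,\ j\in\ZZ.
\end{equation}

\begin{lem}\label{lem:window}
There is a constant $C_0$ such that $h_{j+m}-h_j\le\alpha m+C_0$ for all
$j\in\ZZ$ and all integers $m\ge0$.
\end{lem}

\begin{proof}
Given an integer $t\ge0$, let $T$ be the shortest prefix of $\omega$ with
$\ell_T\ge t$. Then $\ell_T=t+O(1)$, and the law of $X$ given $T$ is
$\varphi_T\mu$. Since conditioning does not increase entropy, \eqref{eq:scale}
gives
\[
h_{t+j+m}-h_{t+j}\ge H\bigl([X]_{t+j+m}\bigm|[X]_{t+j},T\bigr)
\ge h_{j+m}-h_j-C_0,
\]
with $C_0$ independent of $t$, $j$ and $m$. Sum over $t=im$ for $0\le i<k$,
divide by $k$, and let $k\to\infty$. By \eqref{eq:young}, the left-hand side
tends to $\alpha m$.
\end{proof}

\section{Pullbacks of holomorphic vector fields}\label{sec:fields}

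We regard a holomorphic function $V$ on $\Omega$ as a vector field. Its pullback
by $\varphi_u$ is
\[
V_u:=(V\circ\varphi_u)/\varphi_u',
\]
and the chain rule gives $(V_u)_v=V_{uv}$. All that we need from
\ref{M1}--\ref{M3} is contained in the next statement.

\begin{prop}\label{prop:span}
Let $V\not\equiv0$ be holomorphic on $\Omega$. Then there are $u,v\in\Lambda^*$
such that $V_u(z)$ and $V_v(z)$ are linearly independent over $\RR$ for every
$z\in\Omega$.
\end{prop}

\begin{proof}
We begin with two observations. By \eqref{eq:zoom}, a nonempty $\Phi$-invariant
set which is closed in $\Omega$ contains $K$. Also, $K$ is infinite. Otherwise
every $\varphi_u$ would permute $K$, so $K$ would have diameter $0$, contrary to
\ref{M1}. In particular, a holomorphic function on $\Omega$ vanishing on $K$
vanishes identically.

Consider the set
\[
E:=\bigl\{z\in\Omega:\operatorname{Im}\bigl(V_u(z)\overline{V_v(z)}\bigr)=0
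\text{ for all }u,v\in\Lambda^*\bigr\}.
\]
It is closed in $\Omega$, and it is $\Phi$-invariant because
$V_u\circ\varphi_i=\varphi_i'V_{ui}$. If $K\not\subset E$, then some pair
$V_u,V_v$ is independent on an open set meeting $K$, hence on some
$\varphi_w(\Omega)$. The pair $V_{uw},V_{vw}$ is then independent on $\Omega$, as
required. So assume that $K\subset E$; we shall reach a contradiction.

Put $W_{u,v}:=V_uV_v'-V_vV_u'$. Differentiation shows that
$W_{u,v}\circ\varphi_i=\varphi_i'W_{ui,vi}$, so the set of common zeros of the
functions $W_{u,v}$ is $\Phi$-invariant and closed in $\Omega$. By the
observations above, there are only two cases.

\smallskip
\emph{Case 1: all the $W_{u,v}$ vanish identically.}
Then each $V_u/V$ has zero derivative, so $V_u=c_uV$ for a constant $c_u\ne0$.
Choose $z_0\in K$ with $V(z_0)\ne0$. Since $z_0\in E$, all the $c_u$ are real. On
a small disc about $z_0$ the function $1/V$ has an injective primitive $\psi_0$,
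and this disc contains some $\varphi_u(\Omega)$. The map
$\psi:=\psi_0\circ\varphi_u$ is holomorphic and injective on $\Omega$, with
$\psi'=1/V_u$. For $i\in\Lambda$,
\[
(\psi\circ\varphi_i)'=1/V_{ui}=(c_u/c_{ui})\,\psi'.
\]
As $\Omega$ is connected, $\psi\circ\varphi_i-(c_u/c_{ui})\psi$ is constant. This
contradicts \ref{M3}.

\smallskip
\emph{Case 2: the $W_{u,v}$ have no common zero.}
Let $\Gamma$ be the set of non-isolated points of $E$. It is closed in $\Omega$,
nonempty since $K$ is infinite and compact, and $\Phi$-invariant since the
$\varphi_i$ are injective. Let $z_0\in\Gamma$, and choose $u,v$ with
$W_{u,v}(z_0)\ne0$. Interchanging them if necessary, we have $V_u(z_0)\ne0$. Then
$g:=V_v/V_u$ satisfies $g'(z_0)\ne0$, so it maps an open neighbourhood $G$ of
$z_0$ biholomorphically onto a disc centred at $g(z_0)$. Let $\gamma$ be the
inverse map, and let $J$ be the intersection of the disc with $\RR$. Since $g$ is
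real on $E\cap G$, the set $J$ is an open interval about $g(z_0)$ and
$E\cap G\subset\gamma(J)$.

For any words $w,w'$, the function
$\operatorname{Im}(V_w\overline{V_{w'}})\circ\gamma$ is real-analytic on $J$. It
vanishes on $g(E\cap G)$, which accumulates at $g(z_0)$, and so it vanishes on
$J$. Thus $E\cap G=\gamma(J)$, and therefore $\Gamma\cap G=\gamma(J)$. Hence
$\Gamma$ is a regular real-analytic curve, which contradicts \ref{M2}.
\end{proof}

\section{Non-invariance under small displacements}\label{sec:noninv}

For $s>0$, let $\mathcal L_s$ be the set of $s^{-1}$-Lipschitz functions
$f:\CC\to[0,1]$. We compare probability measures at scale $s$ by the metric
\[
d_s(\nu,\nu'):=\sup_{f\in\mathcal L_s}\Bigl|\int f\,d\nu-\int f\,d\nu'\Bigr|.
\]
The goal of this section is to show that two nearby maps can be told apart by the
images of $\mu$ under them.

\begin{prop}\label{prop:dist}
Assume that $\alpha<2$. For every finite nonempty $S\subset\Omega$ and $B\ge1$
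there is $0<\delta<1$ with the following property. If $u,v\in\Lambda^*$ and
$0<t\le\delta r_u$ satisfy
\[
\|\varphi_u-\varphi_v\|_\Omega\le Bt\quad\text{and}\quad
d_t(\varphi_u\mu,\varphi_v\mu)\le\delta,
\]
then $\|\varphi_u-\varphi_v\|_S<t/B$.
\end{prop}

The metric $d_s$ is convex in each argument and is at most the total variation
distance. For continuous $F,G:K\to\CC$ we clearly have
\begin{equation}\label{eq:close}
d_s(F\mu,G\mu)\le\|F-G\|_K/s.
\end{equation}
Moreover, if $F$ is $L$-Lipschitz on a set carrying both $\nu$ and $\nu'$, then
\begin{equation}\label{eq:push}
d_s(F\nu,F\nu')\le\max\{1,Lt/s\}\,d_t(\nu,\nu')\quad\text{for }s,t>0.
\end{equation}
Indeed, for $f\in\mathcal L_s$, the function $f\circ F$ extends from that set to
an $(L/s)$-Lipschitz function from $\CC$ to $[0,1]$.

\subsection{Almost invariance along a vector field}

\begin{lem}\label{lem:noninv}
Assume that $\alpha<2$, and let $s_k>0$ tend to $0$. For $V$ holomorphic on
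$\Omega$, put $T_k^V(z):=z+s_kV(z)$. If $d_{s_k}(T_k^V\mu,\mu)\to0$, then
$V\equiv0$.
\end{lem}

\begin{proof}
Write $\nu_k\sim\nu_k'$ when $d_{s_k}(\nu_k,\nu_k')\to0$, and let $\mathcal V$ be
the set of holomorphic $V$ on $\Omega$ with $T_k^V\mu\sim\mu$. Throughout, $k$ is
large.

\smallskip
\emph{Step 1: if $V,W\in\mathcal V$, then $V+W\in\mathcal V$.}
The function $V$ is Lipschitz on the closed $R$-neighbourhood of $K$, which
contains $T_k^W(K)$. So $T_k^V$ is $2$-Lipschitz there, and
$T_k^{V+W}=T_k^V\circ T_k^W+O(s_k^2)$ on $K$. By \eqref{eq:close} and
\eqref{eq:push},
\[
T_k^{V+W}\mu\sim T_k^VT_k^W\mu\sim T_k^V\mu\sim\mu.
\]

\smallskip
\emph{Step 2: if $V\in\mathcal V$ and $i\in\Lambda$, then $V_i\in\mathcal V$.}
We claim that for every nonnegative $g\in L^1(\mu)$,
\begin{equation}\label{eq:density}
\sup_{f\in\mathcal L_{s_k}}\Bigl|\int(f\circ T_k^V-f)\,g\,d\mu\Bigr|\to0.
\end{equation}
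Since $|f\circ T_k^V-f|\le1$, approximation in $L^1(\mu)$ allows us to assume
that $g$ is a bounded nonnegative Lipschitz function on $\CC$. The integral is
then $\int((fg)\circ T_k^V-fg)\,d\mu+O(s_k)$, and $fg/C_g\in\mathcal L_{s_k}$ for
a constant $C_g$ depending only on $g$. So \eqref{eq:density} follows from
$V\in\mathcal V$.

As $p_i\cdot\varphi_i\mu\le\mu$, we may take $g=d(\varphi_i\mu)/d\mu$, which
gives $T_k^V\varphi_i\mu\sim\varphi_i\mu$. By \eqref{eq:taylor}, we have
$\varphi_i\circ T_k^{V_i}=T_k^V\circ\varphi_i+O(s_k^2)$ on $K$. Hence
$\varphi_iT_k^{V_i}\mu\sim\varphi_i\mu$. Applying \eqref{eq:push} to
$\varphi_i^{-1}$, which is Lipschitz on $\varphi_i(\Omega)$, we obtain
$V_i\in\mathcal V$.

\smallskip
\emph{Step 3: averaging over a lattice.}
Suppose that $\mathcal V$ has a nonzero element. By Step 2 and Proposition
\ref{prop:span}, there are $V,W\in\mathcal V$ which are linearly independent over
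$\RR$ at every point of $K$. By Step 1, $aV+bW\in\mathcal V$ for all positive
integers $a,b$.

Fix $\alpha<\beta<2$ and a large integer $m$. Given $k$, let $j$ be the integer
with $2^{-j}\le s_k<2^{1-j}$. For a dyadic square $Q$ of side $2^{-j}$, let
$\widehat Q$ be the dyadic square of side $2^{m-j}$ containing it. Call $Q$ heavy
if $\mu(Q)>2^{-\beta m}\mu(\widehat Q)$, and let $E_k$ be the union of the heavy
squares. Each $\widehat Q$ contains at most $2^{\beta m}$ of them. By Lemma
\ref{lem:window},
\[
\beta m\,(1-\mu(E_k))\le\sum_Q\mu(Q)\log\frac{\mu(\widehat Q)}{\mu(Q)}
=h_j-h_{j-m}\le\alpha m+C_0.
\]
Define $f_k\in\mathcal L_{s_k}$ by $f_k(z):=\max\{0,1-\dist(z,E_k)/s_k\}$.

For $z\in K$, consider the $4^m$ points $T_k^{aV+bW}(z)$ with $1\le a,b\le2^m$.
By compactness of $K$ they are $\kappa s_k$-separated, with $\kappa>0$ depending
only on $V$ and $W$. So each heavy square is within distance $s_k$ of $O(1)$ of
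these points. They also lie in a disc of radius $O(2^ms_k)$, so their
$s_k$-neighbourhood meets $O(1)$ squares $\widehat Q$. It follows that $f_k$ is
nonzero at only $O(2^{\beta m})$ of the points, with an implicit constant
independent of $z$, $k$ and $m$. Since each $aV+bW$ belongs to $\mathcal V$, we
get, as $k\to\infty$,
\begin{align*}
1-\frac{\alpha m+C_0}{\beta m}\le\int f_k\,d\mu
&=4^{-m}\sum_{a,b=1}^{2^m}\int f_k\circ T_k^{aV+bW}\,d\mu+o(1)\\
&\le O\bigl(2^{(\beta-2)m}\bigr)+o(1).
\end{align*}
Letting $k\to\infty$ and then $m\to\infty$ gives $1-\alpha/\beta\le0$, a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dist}}

\begin{proof}
If the proposition is false, then for each $k\ge2$ there are $u_k$, $v_k$, $t_k$
which satisfy its hypotheses with $\delta=1/k$, and for which
$\|\varphi_{u_k}-\varphi_{v_k}\|_S\ge t_k/B$. Put
\[
s_k:=\frac{t_k}{r_{u_k}}\le\frac1k\quad\text{and}\quad
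V^{(k)}:=\frac{\varphi_{v_k}-\varphi_{u_k}}{s_k\varphi_{u_k}'}.
\]
By Lemma \ref{lem:dist}, $\|V^{(k)}\|_\Omega\le BC$ and
$\|V^{(k)}\|_S\ge1/(BC)$. By Montel's theorem we may assume that $V^{(k)}$
converges locally uniformly to a holomorphic $V$, and $V\not\equiv0$ because $S$
is finite. From \eqref{eq:taylor} we get, uniformly on $K$,
\[
\varphi_{u_k}\circ T_k^V
=\varphi_{v_k}+s_k\varphi_{u_k}'\cdot(V-V^{(k)})+O(s_kt_k)
=\varphi_{v_k}+o(t_k).
\]
The map $\varphi_{u_k}^{-1}$ is $(C/r_{u_k})$-Lipschitz on
$\varphi_{u_k}(\Omega)$. Hence, by \eqref{eq:push} and \eqref{eq:close},
\[
d_{s_k}(T_k^V\mu,\mu)\le C\,d_{t_k}(\varphi_{u_k}T_k^V\mu,\varphi_{u_k}\mu)
\le C\,d_{t_k}(\varphi_{v_k}\mu,\varphi_{u_k}\mu)+o(1).
\]
The right-hand side tends to $0$, contradicting Lemma \ref{lem:noninv}.
\end{proof}

\section{Reduction to finitely many points}\label{sec:finite}

Proposition \ref{prop:dist} involves two norms of $\varphi_u-\varphi_v$. We now
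show that exponential separation makes them comparable for words with a long
common suffix.

\begin{prop}\label{prop:finite}
For every $0<\epsilon<1$ there are a finite nonempty set $S\subset\Omega$ and
$A\ge1$ such that the following holds for all large $N\in\mathcal N$. If
$u,v\in\Lambda^N$ have the same last $\lceil\epsilon N\rceil$ letters, then
\[
\|\varphi_u-\varphi_v\|_\Omega\le A\|\varphi_u-\varphi_v\|_S.
\]
\end{prop}

\begin{proof}
We may assume that $u\ne v$. Write $u=u'w$ and $v=v'w$ with
$|w|=\lceil\epsilon N\rceil$. Put $f:=\varphi_{u'}-\varphi_{v'}$ and
$g:=\varphi_u-\varphi_v=f\circ\varphi_w$. Let $a:=\varphi_w(0)\in K$, and set
$M(t):=\|f\|_{D_t(a)}$ for $0<t\le R$. By the Koebe quarter theorem and Lemma
\ref{lem:dist}, there is a constant $L>1$ such that
\[
D_{r_w/L}(a)\subset\varphi_w(D_R(0))\subset\varphi_w(\Omega)\subset D_{Lr_w}(a).
\]
For large $N$ we have $Lr_w\le L\theta^{\epsilon N}<R$, and so
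\[
M(r_w/L)\le\|g\|_{D_R(0)},\qquad
c^N\le\|g\|_\Omega\le M(Lr_w),\qquad M(R)\le\diam\Omega.
\]
Hadamard's three circles theorem says that $\log M(t)$ is a convex function of
$\log t$. Comparing slopes,
\[
\frac{\log M(Lr_w)-\log M(r_w/L)}{2\log L}
\le\frac{\log M(R)-\log M(Lr_w)}{\log R-\log(Lr_w)}
\le\frac{N\log(1/c)+O(1)}{\epsilon N\log(1/\theta)-O(1)}.
\]
The last expression is bounded for large $N$. Thus
$\|g\|_\Omega\le A_0\|g\|_{D_R(0)}$, with $A_0\ge1$ independent of $N$, $u$ and
$v$.

Let $S$ be a finite $R/(2A_0)$-dense subset of $D_R(0)$. Cauchy's estimate gives
$|g'|\le\|g\|_\Omega/R$ on $D_R(0)$, whence
\[
\|g\|_\Omega\le A_0\|g\|_{D_R(0)}\le A_0\|g\|_S+\tfrac12\|g\|_\Omega.
\]
The proposition follows with $A=2A_0$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Fix $0<\epsilon<1$, take $S$ and $A$ from Proposition \ref{prop:finite}, and put
$d:=2|S|$. In this section $N$ tends to infinity along $\mathcal N$, with all
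other parameters fixed, and $n:=\lfloor\chi N\rfloor$.

Let $U:=\omega|_N$, and let $U'$ consist of the last $\lceil\epsilon N\rceil$
letters of $U$. Define
\[
Y:=(\varphi_U(z))_{z\in S}\in\CC^S=\RR^d\quad\text{and}\quad Z_j:=(U',[Y]_j).
\]
Each $Z_j$ is a function of $Z_{j+1}$, and all of them are functions of $U$. We
write $Z_j(u)$ for the value of $Z_j$ when $U=u$. By Proposition
\ref{prop:finite},
\begin{equation}\label{eq:atom}
Z_j(u)=Z_j(v)\quad\Longrightarrow\quad
\|\varphi_u-\varphi_v\|_\Omega\le2A\cdot2^{-j}.
\end{equation}

The first lemma says that $Z_n$ already holds nearly all the information that $U$
has about $X$.

\begin{lem}\label{lem:info}
We have $H([Y]_n)=\alpha\chi N+o(N)$ and $I(U;X)-I(Z_n;X)=o(N)$.
\end{lem}

\begin{proof}
The point $X$ and the points $\varphi_U(z)$, $z\in S$, lie in
$\varphi_U(\Omega)$, which has diameter $O(2^{-\ell_U})$. So once $\ell_U$ is
known, each of $[X]_n$ and $[Y]_n$ determines the other up to
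$O(2^{d|\ell_U-n|})$ choices. As $\ell_U$ takes $O(N)$ values, \eqref{eq:lln}
gives
\[
H([X]_n\mid[Y]_n)+H([Y]_n\mid[X]_n)\le2d\,\EE|\ell_U-n|+O(\log N)=o(N).
\]
By \eqref{eq:young}, $h_n=\alpha\chi N+o(N)$. This proves the first assertion,
and also that
\[
I(U;X)\ge I(Z_n;X)\ge I([Y]_n;[X]_n)=\alpha\chi N+o(N).
\]
On the other hand, \eqref{eq:scale} and Lemma \ref{lem:window} show that,
uniformly in $j$,
\[
I(U;[X]_j)=\EE(h_j-h_{j-\ell_U})+O(1)\le\alpha\,\EE\ell_U+O(1).
\]
Letting $j\to\infty$ and using \eqref{eq:lln}, we get
$I(U;X)\le\alpha\chi N+o(N)$.
\end{proof}

The second lemma says that, if $\alpha<2$, then $Z_n$ nearly determines $U$
itself.

\begin{lem}\label{lem:residual}
If $\alpha<2$, then $H(U\mid Z_n)=o(N)$.
\end{lem}

\begin{proof}
Fix an integer $b\ge1$. Let $\delta$ be given by Proposition \ref{prop:dist} for
$S$ and $B:=\max\{2A,2^b\}$, and fix an integer $m\ge1$ with
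$2A\cdot2^{-m}\le\delta/4$.

For $u\in\Lambda^N$, let $\mu_{j,u}$ be the law of $X$ given $Z_j=Z_j(u)$. It is
a convex combination of the measures $\varphi_v\mu$ with $Z_j(v)=Z_j(u)$. So, by
\eqref{eq:atom} and \eqref{eq:close},
\begin{equation}\label{eq:approx}
d_{2^{-j}}(\varphi_u\mu,\mu_{j+m,u})\le2A\cdot2^{-m}\le\delta/4.
\end{equation}
Say that $u$ is $j$-good if
\[
2^{-j}\le\delta r_u\quad\text{and}\quad
\|\mu_{j+m,u}-\mu_{j,u}\|_{\TV}\le\delta/4,
\]
and let $q_j$ be the probability that $U$ is not $j$-good. By \eqref{eq:pinsker}
and Markov's inequality,
\[
q_j\le\PP\{j<\ell_U+\log(2/\delta)\}
+16\delta^{-2}\bigl(I(Z_{j+m};X)-I(Z_j;X)\bigr).
\]
The sequence $I(Z_j;X)$ is nondecreasing and bounded by $I(U;X)$. Summing over
$j$, and using \eqref{eq:lln} and Lemma \ref{lem:info}, we obtain
\begin{equation}\label{eq:bad}
\sum_{j\ge n}q_j\le\EE|\ell_U-n|+\log\frac4\delta
+\frac{16m}{\delta^2}\bigl(I(U;X)-I(Z_n;X)\bigr)=o(N).
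\end{equation}

Now let $u$ and $v$ be $j$-good words with $Z_j(u)=Z_j(v)$. By
\eqref{eq:approx}, both $\varphi_u\mu$ and $\varphi_v\mu$ are within $\delta/2$
of $\mu_{j,u}=\mu_{j,v}$ in the metric $d_{2^{-j}}$. In view of \eqref{eq:atom},
Proposition \ref{prop:dist} applies with $t=2^{-j}$ and gives
$\|\varphi_u-\varphi_v\|_S<2^{-j-b}$. Consequently, given $Z_j$, the variable
$Z_{j+b}$ takes at most $2^d$ values on the event that $U$ is $j$-good. It takes
at most $2^{db}$ values on the complementary event. Revealing which of the two
events occurs costs at most one bit, so
\begin{equation}\label{eq:step}
H(Z_{j+b}\mid Z_j)\le1+d+db\,q_j.
\end{equation}

Put $M:=1+\log(1/c)$ and $J:=\lceil MN/b\rceil$. For large $N$ we have
$2A\cdot2^{-Jb}<c^N$. By \eqref{eq:atom} and exponential separation, $Z_{n+Jb}$
therefore determines $U$. The chain rule, \eqref{eq:step} and \eqref{eq:bad} now
give
\[
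H(U\mid Z_n)=\sum_{i=0}^{J-1}H(Z_{n+(i+1)b}\mid Z_{n+ib})
\le\frac{(1+d)M}{b}\,N+o(N).
\]
Since $b$ is arbitrary, and $d$, $M$ and $Z_n$ do not depend on it, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $H([Y]_n)\le H(U)=NH(p)$, so Lemma \ref{lem:info} gives
$\alpha\chi\le H(p)$. This settles the case $\alpha=2$. If $\alpha<2$, then by
Lemmas \ref{lem:info} and \ref{lem:residual},
\[
NH(p)=H(U)\le H(U')+H([Y]_n)+H(U\mid Z_n)=\epsilon NH(p)+\alpha\chi N+o(N).
\]
Hence $(1-\epsilon)H(p)\le\alpha\chi$ for every $0<\epsilon<1$, and so
$\alpha=H(p)/\chi$.
\end{proof}

\begin{rem*}
The argument also accommodates exact overlaps. Suppose that the inequality in
Definition \ref{def:sep} is required only when $\varphi_u\ne\varphi_v$.
Proposition \ref{prop:finite} is unaffected, and $Z_{n+Jb}$ now determines
$\varphi_U$, so that $H(\varphi_U\mid Z_n)=o(N)$ when $\alpha<2$. Replacing $U$
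by $\varphi_U$ in the last proof gives $\dim\mu=\min\{2,h/\chi\}$, where
$h:=\lim_NH(\varphi_{\omega|_N})/N$.
\end{rem*}

\end{document}
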